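\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Null}{\operatorname{Null}}

\begin{document}

\title{\textbf{Dynamical and Thermodynamic Stability Coincide\\ in Vlasov-Boltzmann Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A gas with collisions and a long range interaction may have many equilibria, which thermodynamics classifies by their entropy. We prove that the Vlasov-Boltzmann evolution classifies them in the same way. On a torus of dimension up to three, for any smooth interaction and any Knudsen number, an equilibrium is dynamically stable if and only if it is a local maximizer of the entropy at fixed masses and energy. No symmetry or non degeneracy is assumed. Moreover, every solution, of any size, either tends to infinity in a weighted sup norm or converges to a single equilibrium. For the segregating binary mixture, the mixed phase is stable at the critical temperature, with sharp relaxation rate $t^{-1/2}$. Just below that temperature, small perturbations which raise its entropy converge to a non homogeneous phase.
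\end{abstract}

\section{Introduction and Main Results.}

Thermodynamics selects the observable equilibria of an isolated system by a test which goes back to Gibbs: an equilibrium is stable if no nearby state with the same masses and energy has larger entropy. Time does not appear in this test. When several equilibria compete, as they do at a phase transition, one wants to know whether the equations of motion give the same verdict, and whether they actually carry the system to one of the equilibria.

Esposito, Guo and Marra \cite{EGM} raised this question for the kinetic model of phase segregation of \cite{BL,BELM}, in one space dimension. They proved that the front joining the two pure phases is Lyapunov stable under symmetric perturbations, and that the mixed phase is stable above the critical temperature and unstable below it. In \cite{EGM2} they obtained the corresponding results on a long periodic interval. The stability proof in \cite{EGM} rests on a spectral gap for the second variation of the free energy, and the instability proof on a growing mode for the homogeneous state. Convergence to equilibrium and the critical temperature are left open there. Here we answer the question for all equilibria on a torus, in every physical dimension.

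Let $\Omega=(\R/L\mathbb Z)^d$ with $d\le3$. Velocities $v$ belong to $\R^3$, and vectors of $\R^d$ are completed by zeros. The distributions $f=(f_1,\dots,f_N)$ of $N$ species evolve according to
\begin{equation}\label{vb}
\T_if_i:=\{\pt_t+v\cdot\nabla_x-\nabla_x\Phi_i\cdot\nabla_v\}f_i=Q(f_i,f_\Sigma),\qquad
\Phi_i=\sum_jU_{ij}*\rho_j,
\end{equation}
where $f_\Sigma=\sum_jf_j$ and $\rho_j=\int f_j\,dv$. The potentials $U_{ij}=U_{ji}$ are smooth even functions on $\Omega$, of any sign and size. The collisions are those of hard spheres, with an arbitrary Knudsen number $\kappa>0$:
\begin{align*}
Q(g,h)&=\frac1\kappa\int_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\{g(v')h(v_*')-g(v)h(v_*)\}\,dv_*d\omega\\
&=:Q^+(g,h)-\nu[h]g,
\end{align*}
with $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The model of \cite{EGM} has $N=2$, $U_{12}=U\ge0$ and $U_{11}=U_{22}=0$.

The evolution conserves the total momentum, the masses $m_i=\int\rho_i\,dx$ and the energy
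\[
e=\iint\frac{|v|^2}2f_\Sigma\,dxdv+W(\rho),\qquad W(\rho)=\frac12\sum_i\int\rho_i\Phi_i\,dx .
\]
By Galilean invariance we always take the total momentum to be zero. We call $(m_1,\dots,m_N,e)$ the \emph{invariants} and put $m=\sum m_i$. The function $H(f)=\sum_i\iint f_i\log f_i$, which is minus the entropy, does not increase.

For a fixed $a>0$ we use the norm
\[
\|f\|=\max_i\|wf_i\|_{L^\infty},\qquad w(v)=\jv^4e^{a|v|^2},\qquad \jv=(1+|v|^2)^{1/2},
\]
and $\dist$ is the distance in this norm. A \emph{state} is an $f\ge0$ with $\|f\|<\infty$, positive masses and zero momentum. A \emph{solution} on $[0,T_*)$ is a weakly continuous family of states, bounded on compact time intervals, which satisfies (\ref{vb}) in distributions. Every state is the initial value of a solution (Lemma \ref{local}). In the theorems, solutions are continued to their maximal time $T_*$. We do not discuss uniqueness, since all our statements hold for every solution.

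Let $\mu_\beta=(\beta/2\pi)^{3/2}e^{-\beta|v|^2/2}$. An \emph{equilibrium} is a state $M_i=\bar\rho_i(x)\mu_\beta(v)$ such that $\log\bar\rho_i+\beta\bar\Phi_i$ is constant for each $i$, where $\bar\Phi$ is the potential generated by $\bar\rho$. Its densities are smooth and positive. The condition $\|M\|<\infty$ means $a<\beta/2$; the choice $a=\beta/4$ corresponds to the weights of \cite{EGM}. We call $M$ \emph{thermodynamically stable} if $H(f)\ge H(M)$ for all states $f$ near $M$ with the same invariants.

With the invariants fixed, the least value of $H$ compatible with given densities is
\begin{equation}\label{F}
\F(\rho)=H(\rho\mu_{\beta(\rho)})=\sum_i\int\rho_i\log\rho_i\,dx+\frac{3m}2\log\beta(\rho)+\text{const},\quad
\beta(\rho)=\frac{3m}{2(e-W(\rho))}.
\end{equation}
Thus $M$ is thermodynamically stable exactly when $\bar\rho$ is a local minimizer of $\F$, in $L^\infty$, at fixed masses. Let $A$ be the Hessian of $\F$ at $\bar\rho$, acting on perturbations with zero means. We call $M$ \emph{non degenerate} if $\Null A$ is spanned by the derivatives $\pt_{x_j}\bar\rho$.

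\begin{theorem}[Stability]\label{stab}
Let $M$ be a thermodynamically stable equilibrium. There are $\delta,\theta,C>0$ such that every solution with the invariants of $M$ and $\|f(0)-M\|\le\delta$ is global and satisfies
\begin{equation}\label{stabest}
\sup_{t\ge0}\|f(t)-M\|\le C\|f(0)-M\|^\theta,\qquad \|f(t)-M_\infty\|\le C(1+t)^{-\theta},
\end{equation}
for an equilibrium $M_\infty$ with $H(M_\infty)=H(M)$. If $M$ is non degenerate and $a>\beta/4$, then $M_\infty$ is a translate of $M$ and $\|f(t)-M_\infty\|\le Ce^{-\theta t}\|f(0)-M\|$.
\end{theorem}

\begin{theorem}[Instability]\label{instab}
Let $M$ be an equilibrium. There are $\delta,\eta,C>0$ such that every solution with the invariants of $M$, with $\|f(0)-M\|\le\delta$ and $H(f(0))<H(M)$, reaches a time $t_*<T_*$ at which
\begin{equation}\label{escape}
\inf_{y\in\Omega}\|\rho(t_*)-\bar\rho(\cdot+y)\|_{L^1}\ge\eta ,
\end{equation}
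while $\|f(t)\|\le C$ on $[0,t_*]$. If $A$ has a negative direction, then for small $\e$ there are such data with $\|f(0)-M\|\le C\e$ and $t_*\le C|\log\e|$.
\end{theorem}

\begin{remark}
Data as in Theorem \ref{instab} exist arbitrarily close to $M$ precisely when $M$ is not thermodynamically stable. Hence \emph{an equilibrium is Lyapunov stable under perturbations with the same invariants if and only if it is thermodynamically stable.} This includes the degenerate equilibria, for which the Hessian does not decide. The instability is visible in the densities and is not a drift by translation.
\end{remark}

We next consider data of arbitrary size.

\begin{theorem}[Convergence]\label{conv}
For every solution, one of the following holds:
\begin{enumerate}
\item $\|f(t)\|\to\infty$ as $t\to T_*\le\infty$;
\item $T_*=\infty$, and there are an equilibrium $M$ and $C,\theta>0$ with $\|f(t)-M\|\le C(1+t)^{-\theta}$.
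\end{enumerate}
\end{theorem}

The first alternative can be excluded near the stable phases, even if the invariants are changed and the perturbation has large amplitude. A compact set $\M$ of equilibria with common invariants is an \emph{isolated minimizing set} if $H$ is constant on $\M$ and strictly larger at all other states near $\M$ with those invariants.

\begin{theorem}\label{basin}
Let $\M$ be an isolated minimizing set. For all $K,\eta>0$ there is $\e>0$ with the following property. If $\|f(0)\|\le K$ and $f(0)$ is within $\e$ of $\M$ in $L^1$, then the solution is global, stays within $\eta$ of $\M$ in $L^1$, and converges as in Theorem \ref{conv} to an equilibrium $M$ with $\dist(M,\M)\le\eta$.

For the invariants of any state, the absolute minimizers of $H$ exist, and they form an isolated minimizing set if $a$ is small enough for their norms to be finite.
\end{theorem}

\begin{remark}
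Nothing needs to be known about the shape of the minimizers (layers, cylinders, droplets) or about the spectrum of $A$. The data may contain vacuum.
\end{remark}

Finally we return to the binary mixture. Let $U_{11}=U_{22}=0$, and let $U_{12}$ be the periodization of a smooth radial $U\ge0$ on $\R^d$ with compact support and integral one. Put $\beta_L=1/\hat U(2\pi e_1/L)$, where $\hat U$ is the Fourier transform, so that $\beta_L\to1$ as $L\to\infty$. The mixed phase is $M_\beta=(\mu_\beta,\mu_\beta)$.

\begin{theorem}[The transition]\label{trans}
Let $L$ be large and $\beta/4<a<\beta/2$. Consider solutions with the invariants of $M_\beta$.
\begin{enumerate}
\item If $\beta<\beta_L$, then $M_\beta$ is exponentially stable.
\item If $\beta=\beta_L$, then $M_\beta$ is stable, and $\|f(t)-M_\beta\|\le C(1+t)^{-1/2}$ for data near $M_\beta$. There are data arbitrarily close to $M_\beta$ for which also $\|f(t)-M_\beta\|\ge c(1+t)^{-1/2}$ with $c>0$.
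\item If $\beta>\beta_L$, then $M_\beta$ is unstable, with logarithmic escape time, and the absolute minimizers of $H$ are non homogeneous.
\item Fix $a\in(\beta_L/4,\beta_L/2)$. There is $\delta>0$ such that, for $\beta_L<\beta<\beta_L+\delta$, all solutions with $\|f(0)-M_\beta\|\le\delta$ are global and converge to an equilibrium. The limit is non homogeneous whenever $H(f(0))<H(M_\beta)$.
\end{enumerate}
\end{theorem}

To our knowledge, no convergence result to a non homogeneous equilibrium of (\ref{vb}) has been published. For Fokker-Planck collisions, the asymptotic stability of the front under symmetric perturbations is proved in \cite{EGM3}, and the instability of the mixed phase in \cite{Z}, where the critical case is left open. Local convergence for McKean-Vlasov and Vlasov-Fokker-Planck equations with several equilibria is studied in \cite{MR}, and convergence for the McKean-Vlasov gradient flow on a torus in \cite{CJS}. For the Navier-Stokes-Korteweg system, non degenerate stable equilibria are treated in \cite{GKT}. For the Boltzmann equation in a large but \emph{given} potential, where the equilibrium is determined by the invariants, exponential convergence is proved in \cite{K,WW}.

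The first difficulty is that a degenerate equilibrium offers no spectral gap. For analytic gradient flows one uses instead the \L ojasiewicz inequality \cite{Lo,S}, and the identity between stable points and local minimizers is known in finite dimensions \cite{AK}. But (\ref{vb}) is not a gradient flow: its entropy production vanishes on all local Maxwellians. The second difficulty, pointed out in \cite{EGM}, is that derivatives of $f$ may grow in a large field, so we have to work with functions which are merely bounded.

We deal with both by comparing $f$ with the Gibbs state $G[f]$ in the field of $f$ itself, at the kinetic temperature of $f$. (An analogous state at fixed temperature is used for McKean-Vlasov equations, see \cite{MR}.) The difference $h=f-G[f]$ plays the role of the gradient of the entropy. Since $G[f]$ carries no current, it moves at speed $O(\|h\|)$. The equation for $h$ therefore has no error term involving the distance from a fixed equilibrium. Our main estimate (Theorem \ref{key}) is that, for a fixed time $T$,
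\[
\|h(T)\|^2\le\tfrac12\|h(0)\|^2+C\{H(f(0))-H(f(T))\}
\]
near \emph{any} equilibrium, stable or not. This allows us to argue as for a gradient flow.

Several tools are adapted from earlier work. The passage from integral to pointwise bounds, and the use of compactness to control the hydrodynamic modes, follow Guo \cite{G} and \cite{EGM}. Lemma \ref{mix} is a version, for time dependent fields, of the transversality property used by Kim \cite{K}. The gain term estimate and the Gronwall argument for large amplitudes follow Duan and Wang \cite{DW} and \cite{WW}. The identification of limit points follows Desvillettes \cite{D} and Lions \cite{Li}. Our constants come partly from compactness and are not explicit. We do not treat fronts on the whole line, and we do not exclude the first alternative of Theorem \ref{conv} for general data.

The plan is as follows. Section 2 bounds the entropy by $h$. Section 3 collects the lemmas on collisions and characteristics, and Section 4 the weighted $L^\infty$ estimates. Section 5 proves the main estimate. Theorems \ref{stab} and \ref{instab} are proved in Section 6, Theorems \ref{conv} and \ref{basin} in Section 7, and Theorem \ref{trans} in Section 8.

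\section{Entropy-Energy Estimate.}

For a state $f$ put $\beta_f=3m/\iint|v|^2f_\Sigma$, and define $G=G[f]$ by
\begin{equation}\label{G}
G_i=\gamma_i\mu_{\beta_f},\qquad \gamma_i=m_i\frac{e^{-\beta_f\Phi_i}}{\int e^{-\beta_f\Phi_i}dx}.
\end{equation}
The map $f\mapsto G[f]$ is Lipschitz near any equilibrium, and $f$ is an equilibrium if and only if $f=G[f]$. The difference $h=f-G[f]$ satisfies
\begin{equation}\label{orth}
\iint h_i=0,\qquad \iint vh_\Sigma=0,\qquad \iint|v|^2h_\Sigma=0 .
\end{equation}
Fix an equilibrium $M=\bar\rho\mu_\beta$. If $f$ has the invariants of $M$, then $\beta_f=\beta(\rho)$ and
\begin{equation}\label{split}
H(f)=\F(\rho)+\sum_i\iint\Big\{f_i\log\frac{f_i}{F_i}-f_i+F_i\Big\}\ge\F(\rho),\qquad F_i=\rho_i\mu_{\beta(\rho)}.
\end{equation}

Let $\mathcal X$ be the space of $r\in L^\infty(\Omega)^N$ whose components have zero mean, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. The functional $\F$ is analytic near $\bar\rho$ in $\bar\rho+\mathcal X$. Its gradient is the analytic map
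\begin{equation}\label{grad}
\nabla\F(\rho)_i=\Pi\{\log\rho_i+\beta(\rho)\Phi_i\}=\Pi\log(\rho_i/\gamma_i)
\end{equation}
with values in $\mathcal X$, where $\Pi$ subtracts the mean. The derivative $A$ of this map at $\bar\rho$ is symmetric. It is the sum of the isomorphism $r\mapsto(\Pi(r_i/\bar\rho_i))_i$ and a compact operator. So $\Null A$ is finite dimensional, and $A$ is an isomorphism of $\mathcal X_1=\mathcal X\cap(\Null A)^\perp$. Let $\mathcal P$ be the orthogonal projector on $\Null A$. The next lemma is the usual Lyapunov-Schmidt reduction.

\begin{lemma}\label{LS}
There is an analytic map $y$ from a neighborhood of $0$ in $\Null A$ to $\mathcal X_1$, with $y(z)=O(|z|^2)$, such that $\varphi(z)=\F(\bar\rho+z+y(z))$ satisfies
\[
\nabla\varphi(z)=\nabla\F(\bar\rho+z+y(z)),\qquad \varphi(z)-\varphi(0)=O(|z|^3).
\]
For small $r\in\mathcal X$, with $\rho=\bar\rho+r$ and $z=\mathcal Pr$,
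\begin{equation}\label{red}
|\F(\rho)-\varphi(z)|\le C\|\nabla\F(\rho)\|_\infty^2,\qquad |\nabla\varphi(z)|\le C\|\nabla\F(\rho)\|_\infty .
\end{equation}
If $A\ge0$, then $\F(\rho)\ge\varphi(z)$, with equality only for $r=z+y(z)$.
\end{lemma}

\begin{proof}
Define $y(z)$ by solving $(I-\mathcal P)\nabla\F(\bar\rho+z+y)=0$ with the implicit function theorem. Then $y(0)=0$ and $y'(0)=0$. Put $r_*=z+y(z)$. Since $A$ is invertible on $\mathcal X_1$,
\begin{equation}\label{graph}
\|r-r_*\|_\infty\le C\|\nabla\F(\rho)\|_\infty .
\end{equation}
The vector $\nabla\F(\bar\rho+r_*)$ lies in $\Null A$, so it is orthogonal to the range of $y'(z)$ and to $r-r_*$. The first fact gives the formula for $\nabla\varphi$, and hence $\nabla\varphi=O(|z|^2)$. The second gives
\[
\F(\rho)-\varphi(z)=\tfrac12\langle r-r_*,A(r-r_*)\rangle+O\big(\|r\|_\infty\|r-r_*\|_{L^2}^2\big).
\]
Together with (\ref{graph}), this proves (\ref{red}). On $L^2$, too, $A$ is a compact perturbation of a positive definite operator, with the same null space. So if $A\ge0$, it is positive definite on $\mathcal X_1$ for the $L^2$ norm, and the last claim follows.
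\end{proof}

By the \L ojasiewicz inequality for analytic functions of finitely many variables \cite{Lo}, there is $p_0\in(1,2]$ such that
\begin{equation}\label{loj}
|\varphi(z)-\varphi(0)|\le C|\nabla\varphi(z)|^{p_0}\quad\text{for small }z.
\end{equation}
By (\ref{graph}), the critical points of $\F$ near $\bar\rho$ lie on the graph of $y$. If $M$ is non degenerate, the map $x_0\mapsto\mathcal P(\bar\rho(\cdot+x_0)-\bar\rho)$ is a submersion at $0$, so the translates of $\bar\rho$ fill the graph near $\bar\rho$. In this case $\varphi$ is constant, we may take $p_0=2$, and all nearby equilibria with the same invariants are translates of $M$.

\begin{lemma}\label{entropy}
There is $p\in(1,2]$ such that, for states $f$ near $M$ with the invariants of $M$, and $h=f-G[f]$,
\begin{equation}\label{ent}
\|\nabla\F(\rho)\|_\infty\le C\|h\|,\qquad |H(f)-H(M)|\le C\|h\|^p .
\end{equation}
If $a>\beta/4$, we may take $p=p_0$, and $0\le H(f)-\F(\rho)\le C\|h\|^2$.
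\end{lemma}

\begin{proof}
Since $\rho-\gamma=\int h\,dv$, the first bound follows from (\ref{grad}), and also $\|f-F\|\le C\|h\|$. For $1<p_1\le2$ and $s\ge0$ we have $s\log s-s+1\le C|s-1|^{p_1}$. So (\ref{split}) gives
\[
0\le H(f)-\F(\rho)\le C\|h\|^{p_1}\int w^{-p_1}e^{(p_1-1)\beta(\rho)|v|^2/2}\,dv .
\]
The integral is bounded for $f$ near $M$ if $p_1a>(p_1-1)\beta/2$. This holds for $p_1$ close to $1$, and for $p_1=2$ if $a>\beta/4$. Now use (\ref{red}) and (\ref{loj}), and take $p=\min(p_0,p_1)$.
\end{proof}

\section{Collisions and Characteristics.}

For hard spheres $|(v-v_*)\cdot\omega|\,d\omega$ is a multiple of $|v-v_*|\,d\sigma$, where $\sigma$ is the direction of $v'-v_*'$. The reflection $\sigma\to-\sigma$ exchanges $v'$ and $v_*'$, so $Q^+(g,h)=Q^+(h,g)$. Writing $v_*=v+r\omega+z$ with $z\perp\omega$ gives Carleman's formula
\begin{equation}\label{carl}
Q^+(g,h)(v)=\frac1\kappa\int_{\mathbb S^2}\Big(\int_\R|r|g(v+r\omega)\,dr\Big)\Big(\int_{\omega^\perp}h(v+z)\,dz\Big)d\omega .
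\end{equation}
For a function of $v$ put $q[g]=\|\jv e^{a|v|^2}g\|_{L^2(\R^3)}$. Clearly $q[g]\le C\|g\|$ and $|\nu[g]|\le C\jv q[g]$.

\begin{lemma}\label{gain}
For all $\eta>0$,
\begin{align}
w|Q^+(g,h)|&\le C\min\big\{\jv^{-1}\|g\|\|h\|,\ \|g\|q[h]+\|h\|q[g]\big\},\label{q1}\\
|Q^+(g,h)|&\le C\|h\|q[g],\label{q2}\\
w|Q^+(g,h)|&\le\|h\|\{\eta\|g\|+C_\eta q[g]\}.\label{q3}
\end{align}
\end{lemma}

\begin{proof}
Let $I[g](v)=\int|g(v')|e^{a|v'|^2}|v-v'|^{-1}dv'$. Then $I[g]\le C\jv^{-1}\|g\|$, and $I[g]\le Cq[g]$ by the Cauchy-Schwarz inequality. In (\ref{carl}), $|r|\,drd\omega$ becomes $2|v-v'|^{-1}dv'$. Bounding the plane integral by $C\|h\|$ gives (\ref{q2}).

On the part of the collision integral where $|v_*'|\ge|v'|$ we have $|v_*'|^2\ge|v|^2/2$. There the plane integral is at most $C\|h\|\jv^{-4}e^{-a(v\cdot\omega)^2}$. Since $v'=v+r\omega$, we have $(v\cdot\omega)^2\ge|v|^2-|v'|^2$. So this part is at most $Cw^{-1}\|h\|I[g]$. By the reflection, the other part is at most $Cw^{-1}\|g\|I[h]$. This proves (\ref{q1}). For (\ref{q3}), use (\ref{q1}) for large $v$ and (\ref{q2}) for bounded $v$.
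\end{proof}

\begin{lemma}\label{compact}
Let $g^n\rightharpoonup g$ weakly on $(0,T)\times\Omega\times\R^3$, with $\|g^n(t)\|$ uniformly bounded and
\begin{equation}\label{avg}
(\pt_t+v\cdot\nabla_x)g^n=S^n+\nabla_v\cdot\tilde S^n,\qquad |S^n|+|\tilde S^n|\le\Lambda\jv w^{-1}.
\end{equation}
Let $h^n\rightharpoonup h$ be another such sequence. Then $\nu[g^n]\to\nu[g]$ in $L^1_{\rm loc}$, and $Q^+(g^n,h^n)\to Q^+(g,h)$ in $L^1$.
\end{lemma}

\begin{proof}
We use the averaging lemma of \cite{DL}: if $g^n,S^n,\tilde S^n$ in (\ref{avg}) are bounded in $L^2$, then $\int g^n\phi\,dv$ is bounded in $H^{1/4}_{\rm loc}$ for each $\phi\in C_c^\infty$. Take a countable dense family of $\phi$. Along a subsequence, $g^n(t,x,\cdot)\rightharpoonup g(t,x,\cdot)$ for a.e.\ $(t,x)$, and likewise for $h^n$. By dominated convergence we may fix $(t,x)$. The claim on $\nu$ is then clear.

As $Q^+$ is bilinear and symmetric, it remains to show that $Q^+(g^n,k^n)\to0$ in $L^1_v$ when $k^n\rightharpoonup0$ and $\|k^n\|\le C$. Let $Rk(\omega,s)$ be the integral of $k$ over the plane $\{v\cdot\omega=s\}$. By (\ref{carl}),
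\[
|Q^+(g^n,k^n)|\le C\jv\int|Rk^n(\omega,v\cdot\omega)|\,d\omega,\qquad
\|Rk^n\|^2_{L^2(\mathbb S^2\times\R)}=C\int\frac{|\hat k^n(\xi)|^2}{|\xi|^2}\,d\xi .
\]
The last integral tends to zero, because $\hat k^n\to0$ pointwise and $\hat k^n$ is bounded in $L^2\cap L^\infty$. Large velocities are controlled by (\ref{q1}).
\end{proof}

Let $(X,V)(s)=(X,V)(s;t,x,v)$ be the characteristic of $\T_i$ through $(x,v)$ at time $t$. The potentials are Lipschitz in time, and all their $x$-derivatives are bounded in terms of the masses. So the flow is well defined and preserves measure, and bounded weak solutions obey Duhamel's formula along almost every characteristic. Since $\frac d{ds}\{|V|^2+2\Phi_i(s,X)\}=2\pt_t\Phi_i$, we have
\begin{equation}\label{weight}
C_0^{-1}\le\frac{w(V(s))}{w(v)}\le C_0\quad(0\le s\le t),\qquad\text{provided that}\quad\int_0^t\|\pt_t\Phi\|_\infty\le1 .
\end{equation}
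The constant $C_0$ depends only on $a$ and $\|\Phi(0)\|_\infty$, and not on $t$.

\begin{lemma}\label{mix}
Given $T,R,B,\eta>0$, there is $C$ such that, whenever $\sup_s\|\Phi_i(s)\|_{C^3}\le B$,
\[
\int_{|v|\le R}\int_0^tq(s,X(s;t,x,v))\,dsdv\le\eta\sup q+C\|q\|_{L^1((0,t)\times\Omega)}
\]
for all $t\le T$, all $x$, and all Borel functions $q\ge0$.
\end{lemma}

\begin{proof}
Only the first $d$ components of $v$ enter $X$, so we take $v\in\R^d$. The matrix $J=\pt X/\pt v$ solves
\[
J''=-\mathsf H(s)J,\qquad J(t)=0,\qquad J'(t)=I,
\]
with $\mathsf H$ symmetric and bounded by $CB$. For any bounded measurable symmetric $\mathsf H$, the zeros of $\det J$ are isolated. Indeed, $J^TJ'-J'^TJ$ is constant, hence zero. If $Z=\ker J(s_0)$, it follows that $J'(s_0)Z$ is orthogonal to the range of $J(s_0)$. Also $J'(s_0)$ is injective on $Z$, by uniqueness for the equation. Thus $\det J(s)=(s-s_0)^{\dim Z}(c+o(1))$ with $c\ne0$.

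We claim that the measure of $\{s\in[t-T,t]:|\det J(s)|\le\delta\}$ tends to zero with $\delta$, uniformly over all such $\mathsf H$ bounded by $CB$ (extend $\mathsf H$ by zero to $s<0$). Otherwise, take $t=0$ by a time shift and pass to a weak-$*$ limit of a sequence $\mathsf H_n$ violating the claim. The $J_n$ converge uniformly to the corresponding $J$, and $\det J$ vanishes on a set of positive measure. This is impossible.

So for small $\delta$ the set $\{|\det J|\le\delta\}$ contributes at most $\eta\sup q$. For fixed $s$, the map $v\mapsto X(s)$ has bounded first and second derivatives. Near each point where $|\det J|>\delta$, it is therefore injective into $\Omega$, with $|\det J|\ge\delta/2$, on a ball whose radius depends only on $\delta,T,B$. A bounded number of these balls covers all such points with $|v|\le R$. We change variables in each ball and integrate in $s$.
\end{proof}

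\begin{lemma}\label{local}
For each $K$ there are $\tau,K'>0$ such that every state with $\|f_0\|\le K$ is the initial value of a solution on $[0,\tau]$, and every solution with this initial value satisfies $\|f(t)\|\le K'$ for $t\le\tau$. In particular, if $T_*<\infty$, then $\|f(t)\|\to\infty$ as $t\to T_*$.
\end{lemma}

\begin{proof}
We have $\nu[f_\Sigma]\ge0$ and $\|\pt_t\Phi\|_\infty\le C\|f\|$. By (\ref{q1}) and (\ref{weight}), a solution satisfies $\|f(t)\|\le C_0(K+C\int_0^t\|f\|^2)$ as long as $\int_0^t\|\pt_t\Phi\|_\infty\le1$. This gives the bound with $K'=2C_0K$.

For existence, let $\mathcal C$ be the set of $f\ge0$ on $[0,\tau]$ with $f(0)=f_0$ and $\|f(t)\|\le K'$ which satisfy (\ref{avg}) for some $S,\tilde S$, with a constant $\Lambda$ to be chosen. It is convex, weak-$*$ compact and metrizable, and it contains the constant function $f_0\cdot e^{0}$ transported freely, which is $f_0(x-tv,v)$. On $\mathcal C$ we have $\|\pt_t\Phi\|_\infty\le C(K'+\Lambda)$. For $f\in\mathcal C$ solve the linear problem
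\[
(\T_i+\nu[f_\Sigma])\tilde f_i=Q^+(f_i,f_\Sigma),\qquad\tilde f(0)=f_0,
\]
with the field of $f$. Then $\tilde f\ge0$ and $\|\tilde f\|\le C_0(K+C\tau K'^2)$. So $\tilde f\in\mathcal C$ if we first take $\Lambda=CK'^2$ and then $\tau$ small. The map $f\mapsto\tilde f$ is weak-$*$ continuous, by Lemma \ref{compact}, the uniform convergence of the fields, and uniqueness for the linear problem. The Schauder-Tychonoff theorem gives a fixed point. The last assertion follows by restarting the solution.
\end{proof}

Write $R_{ij}=f_i(v')f_j(v_*')-f_i(v)f_j(v_*)$ and $d\mathsf B=\kappa^{-1}|(v-v_*)\cdot\omega|\,d\omega dv_*dvdx$.

\begin{lemma}\label{Hthm}
Along a solution $H$ is non increasing, and for $s<t$
\[
\sum_{i,j}\int_s^t\!\!\int|R_{ij}|\,d\mathsf B\,d\tau\le C\sqrt{t-s}\,\sup_{[s,t]}\|f\|\,\{H(f(s))-H(f(t))\}^{1/2}.
\]
The left side also bounds the $L^1$ norm of $Q(f_i,f_\Sigma)$ over $(s,t)\times\Omega\times\R^3$.
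\end{lemma}

\begin{proof}
The function $f_i^\delta=f_i+\delta w^{-1}$ satisfies $\T_if^\delta_i=Q(f^\delta_i,f^\delta_\Sigma)+O(\delta\jv w^{-1})$, and $|\log f_i^\delta|\le C(|\log\delta|+\jv^2)$. The usual computation of the entropy production is therefore legitimate for $f^\delta$, with an error $O(\delta|\log\delta|)$. Use $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$ and let $\delta\to0$. By Fatou's lemma,
\[
\sum_{i,j}\int_s^t\!\!\int\Big(\sqrt{f_i(v')f_j(v_*')}-\sqrt{f_i(v)f_j(v_*)}\Big)^2d\mathsf B\,d\tau\le H(f(s))-H(f(t)).
\]
The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\section{Weighted $L^\infty$ Estimates.}

In this section and the next, $\M$ is any compact set of equilibria. We call $G_i=\gamma_i\mu_{\tilde\beta}$ \emph{admissible} if $\|\gamma-\bar\rho\|_\infty+|\tilde\beta-\beta|\le r_0$ for some $\bar\rho\mu_\beta\in\M$. Here $r_0$ is so small that admissible functions satisfy, with fixed $C$ and $\nu_0>0$,
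\[
\jv^2G_i\le Cw^{-1},\qquad\nu[G_\Sigma]\ge\nu_0\jv .
\]
A \emph{reference state} for a solution $f$ is either a fixed $G\in\M$, or $G(t)=G[f(t)]$ as long as this is admissible. In both cases we set
\[
h=f-G,\qquad q(t,x)=\sum_iq[h_i(t,x,\cdot)],\qquad q_1(t)=\int_\Omega q\,dx .
\]
We claim that
\begin{equation}\label{slow}
\|\pt_t\Phi\|_\infty+\|\pt_tG\|+\max_i\|\T_iG_i\|\le Cq_1(t).
\end{equation}
Since $G$ carries no current, $\pt_t\rho_j=-\nabla_x\cdot\int vh_j\,dv$, which gives the bound on $\pt_t\Phi$. If $G=M\in\M$, then $\T_iM_i=-\nabla_x(\Phi_i-\bar\Phi_i)\cdot\nabla_vM_i$, and the claim follows. If $G=G[f]$, the derivative of the kinetic energy is $-\sum_i\iint v\cdot\nabla_x\Phi_i\,h_i$. So $|\dot\beta_f|\le Cq_1$, and (\ref{G}) gives
\begin{equation}\label{dtG}
\T_iG_i=\pt_tG_i=\{\vartheta_i(t,x)+\sigma(t)|v|^2\}G_i,\qquad|\vartheta_i|+|\sigma|\le Cq_1(t).
\end{equation}

As $Q(G_i,G_\Sigma)=0$, the equation for $h$ is
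\begin{equation}\label{heq}
(\T_i+\nu[f_\Sigma])h_i=S_i:=Q^+(h_i,G_\Sigma)+Q^+(G_i,h_\Sigma)+Q^+(h_i,h_\Sigma)-\nu[h_\Sigma]G_i-\T_iG_i .
\end{equation}
By Lemma \ref{gain} and (\ref{slow}), for every $\eta>0$,
\begin{equation}\label{source}
w|S_i|\le\eta\|h\|+(C_\eta+C\|h\|)q(t,x)+Cq_1(t).
\end{equation}

\begin{lemma}\label{damp}
For each $K$ there is $C_K$, depending only on $K$ and $\M$, with the following property. Let $T,B>0$ and $0<\e_n\le1$. Let $f^n$ be solutions on $[0,T_n]\subset[0,T]$, with reference states $G^n$, such that
\[
\|h^n(0)\|\le K\e_n,\qquad\sup_t\|h^n(t)\|\le B\e_n,\qquad\|h^n\|_{L^1((0,T_n)\times\Omega\times\R^3)}=o(\e_n).
\]
Then $\|h^n(t)\|\le\e_n\{C_Ke^{-\nu_0t/4}+o(1)\}$ as $n\to\infty$, uniformly on $[0,T_n]$.
\end{lemma}

\begin{proof}
We omit the index $n$. Constants $C_K$ do not depend on $T$ or $B$. For every $R$,
\[
q^2\le C_R\|h\|\,\|h(t,x,\cdot)\|_{L^1_v}+CR^{-3}\|h\|^2 .
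\]
Hence $\|q\|_{L^1_{t,x}}=o(\e)$. By (\ref{slow}), the bound (\ref{weight}) holds on $[0,T_n]$ for large $n$, with $C_0$ depending on $K$.

\emph{Step 1: decay of $\bar q(t)=\operatorname{ess\,sup}_xq(t,x)$.} Write (\ref{heq}) as $(\T_i+\nu[G_\Sigma])h_i=S_i-\nu[h_\Sigma]h_i$. On bounded sets of velocities, the right side is $O(q+q_1)$ by (\ref{q2}). So for $|v|\le R$,
\[
|h_i(t,x,v)|\le C_Kw^{-1}(v)\e e^{-\nu_0t}+C_{R,B,K}\int_0^t\{q(s,X(s))+q_1(s)\}\,ds .
\]
The integral is $O(\e)$ pointwise. By Lemma \ref{mix} it is $o(\e)$ in $L^1(|v|\le R)$, uniformly in $(t,x)$, and hence also in $L^2(|v|\le R)$. The velocities $|v|>R$ contribute at most $CB\e R^{-3/2}$ to $q$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{qbar}
\bar q(t)\le\e\{C_Ke^{-\nu_0t}+o(1)\}.
\end{equation}

\emph{Step 2: the collision frequency.} We have $\nu[f_\Sigma]\ge0$ and $\nu[f_\Sigma]\ge\jv(\nu_0-C\bar q)$. By (\ref{qbar}), $\nu[f_\Sigma]\ge\nu_0/2$ after a time depending only on $K$, if $n$ is large. Thus, along characteristics,
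\[
\exp\Big\{-\int_s^t\nu[f_\Sigma]\Big\}\le C_Ke^{-\nu_0(t-s)/2}.
\]

\emph{Step 3: Gronwall's inequality.} Let $Y(t)=e^{\nu_0t/2}\|h(t)\|/\e$. By (\ref{heq}) and (\ref{source}),
\[
Y(t)\le C_K+C_K\int_0^t\Big\{(\eta+\bar q(s))Y(s)+C_\eta e^{\nu_0s/2}\frac{\bar q(s)}\e\Big\}ds .
\]
Choose $\eta$ with $C_K\eta=\nu_0/4$. By (\ref{qbar}), the integrals of $\bar q$ and of $e^{\nu_0s/2}\bar q/\e$ are bounded by a constant depending on $K$, plus $o(1)$. So $Y(t)\le\{C_K+o(1)\}e^{\nu_0t/4}$, with a new $C_K$.
\end{proof}

\begin{lemma}\label{large}
Given $K,\delta>0$, there are $T',\e>0$ with the following property. If $M\in\M$, $\|f(0)\|\le K$ and $\|f(0)-M\|_{L^1}\le\e$, then $T_*>T'$ and
\[
\sup_{t\le T'}\|f(t)-M\|_{L^1}\le\delta,\qquad\|f(T')-M\|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $K_1=K+\max_\M\|M\|$, and choose $T'$ with $C_{K_1}e^{-\nu_0T'/4}\le\delta/2$. By Lemma \ref{local} there are $B\ge K_1$ and $\tau>0$ such that, if $\|f(s)-M\|\le C_{K_1}+1$, then the solution exists and satisfies $\|f-M\|\le B$ on $[s,s+\tau]$.

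Consider solutions $f^n$ and $M^n\in\M$ with $\|f^n(0)\|\le K$ and $\|f^n(0)-M^n\|_{L^1}\to0$. Put $h^n=f^n-M^n$. Let $T_n$ be the supremum of the times $t\le T'$ up to which $f^n$ exists and $\|h^n\|\le B$. By weak continuity and Lemma \ref{local}, this remains true at $T_n$. We have $\|Q(g,k)\|_{L^1_v}\le C\|\jv g\|_{L^1_v}\|\jv k\|_{L^1_v}$. Hence, on $[0,T_n]$ and for all $R\ge1$,
\[
\frac d{dt}\|h^n\|_{L^1}\le C_B\|\jv h^n\|_{L^1}\le C_B\{R\|h^n\|_{L^1}+e^{-aR^2}\}.
\]
So $\|h^n(t)\|_{L^1}\le e^{C_BRT'}\{\|h^n(0)\|_{L^1}+e^{-aR^2}\}$, which tends to zero uniformly when $n\to\infty$ and then $R\to\infty$. Lemma \ref{damp} applies with $\e_n=1$. For large $n$ it gives $\|h^n\|\le C_{K_1}+1$ on $[0,T_n]$. By the choice of $B$ this forces $T_n=T'$, and then $\|h^n(T')\|\le\delta$. As the sequence was arbitrary, the lemma follows.
\end{proof}

\section{The Dissipation Estimate.}

We recall two classical facts (see \cite[Chapter 3]{CIP} and \cite{Li}). A measurable solution of $\psi(v')+\psi(v_*')=\psi(v)+\psi(v_*)$ is a combination of $1$, $v$ and $|v|^2$. A function $f\ge0$ with finite mass and energy such that $f(v')f(v_*')=f(v)f(v_*)$ a.e.\ is zero or a Maxwellian. Suppose now that
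\begin{equation}\label{inv}
\psi_i(v')+\psi_j(v_*')=\psi_i(v)+\psi_j(v_*)\quad\text{for all }i,j .
\end{equation}
Subtracting the equation for $(j,j)$ shows that $\psi_i-\psi_j$ is constant. Hence
\begin{equation}\label{poly}
\psi_i=\alpha_i+b\cdot v+c|v|^2,
\end{equation}
with $b$ and $c$ independent of $i$.

\begin{lemma}\label{rigid}
Let $\psi_i$ have the form (\ref{poly}), with bounded coefficients depending on $(t,x)\in I\times\Omega$, where $I$ is an interval. Suppose that $\T_i\psi_i=\vartheta_i(t,x)+\sigma(t)|v|^2$ in distributions. Then $b$ is constant, $c=c(t)$ with $\dot c=\sigma$, and $\alpha_i=2c\Phi_i+k_i(t)$.
\end{lemma}

\begin{proof}
The terms of degree three, two and one in $v$ give
\[
\nabla_xc=0,\qquad(\pt_tc-\sigma)I+\tfrac12(\nabla_xb+\nabla_xb^T)=0,\qquad\pt_tb+\nabla_x\alpha_i-2c\nabla_x\Phi_i=0 .
\]
Integrating the second equation over $\Omega$ gives $\dot c=\sigma$. Then $\nabla_xb+\nabla_xb^T=0$, and by Fourier series $b=b(t)$. Integrating the third equation over $\Omega$ gives $\dot b=0$, and the last claim follows.
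\end{proof}

\begin{theorem}\label{key}
Let $\M$ be a compact set of equilibria. There are $T,\delta_0,C_*>0$ such that every solution with $\dist(f(0),\M)\le\delta_0$ exists on $[0,T]$, and $h=f-G[f]$ satisfies
\begin{align}
\sup_{0\le t\le T}\{\|h(t)\|+\|f(t)-f(0)\|\}&\le C_*\|h(0)\|,\label{key1}\\
\|h(T)\|^2&\le\tfrac12\|h(0)\|^2+C_*\{H(f(0))-H(f(T))\}.\label{key2}
\end{align}
\end{theorem}

\begin{proof}
Fix $T$ with $C_1e^{-\nu_0T/4}\le\frac12$, where $C_1$ is the constant of Lemma \ref{damp} for $K=1$. Initially $\|h(0)\|\le C\delta_0$. As long as $G[f]$ is admissible and $\int_0^t\|\pt_t\Phi\|_\infty\le1$, (\ref{heq}), (\ref{source}) and (\ref{slow}) give
\[
\|h(t)\|\le C_0\|h(0)\|+C\int_0^t\{\|h\|+\|h\|^2\},\qquad\|\pt_tG\|+\|\pt_t\Phi\|_\infty\le C\|h\| .
\]
For small $\delta_0$, a continuity argument yields existence on $[0,T]$ and (\ref{key1}).

Suppose that (\ref{key2}) fails for every choice of $\delta_0$ and $C_*$. Then there are solutions $f^n$, with $f^n(0)\to M\in\M$ and $\e_n=\|h^n(0)\|$, such that
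\begin{equation}\label{contra}
\|h^n(T)\|^2>\tfrac12\e_n^2+n\{H(f^n(0))-H(f^n(T))\}.
\end{equation}
By (\ref{key1}), $0<\e_n\to0$, the functions $g^n=h^n/\e_n$ are bounded, and both $f^n$ and $G^n$ tend to $M$ uniformly on $[0,T]$. Also $H(f^n(0))-H(f^n(T))=o(\e_n^2)$. By Lemma \ref{Hthm},
\begin{equation}\label{nodiss}
\e_n^{-1}R_{ij}^n\to0\ \text{ in }L^1(d\mathsf B\,dt),\qquad\e_n^{-1}Q(f_i^n,f_\Sigma^n)\to0\ \text{ in }L^1 .
\end{equation}
Passing to a subsequence, we may assume that $g^n_i\rightharpoonup g_i=M_i\psi_i$.

\emph{The weak limit vanishes.} Insert $f^n=G^n+\e_ng^n$ in $R^n_{ij}$. The terms of order zero cancel, and the first limit in (\ref{nodiss}) gives (\ref{inv}). So $\psi$ has the form (\ref{poly}), with bounded coefficients. The equation for $g^n$ is
\begin{equation}\label{gn}
\T_i^ng_i^n=\e_n^{-1}Q(f_i^n,f_\Sigma^n)-\e_n^{-1}\pt_tG_i^n .
\end{equation}
By (\ref{dtG}) and (\ref{nodiss}), after a further extraction its limit is $\bar\T_i\psi_i=\vartheta_i(t,x)+\sigma(t)|v|^2$ for some bounded $\vartheta_i,\sigma$. Here $\bar\T_i$ has the potential $\bar\Phi_i$, and we used $\bar\T_iM_i=0$. Lemma \ref{rigid} shows that $b$ is constant, $c=c(t)$ and $\alpha_i=2c\bar\Phi_i+k_i(t)$.

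The constraints (\ref{orth}) pass to the limit. The momentum constraint gives $b=0$. The other two read
\[
\int\bar\rho_i\Big(\alpha_i+\frac{3c}\beta\Big)dx=0,\qquad\sum_i\int\bar\rho_i\Big(\frac{3\alpha_i}\beta+\frac{15c}{\beta^2}\Big)dx=0 .
\]
Hence $6mc/\beta^2=0$. So $c=0$, then $k_i=0$, and $g=0$. Note that no property of $A$ has been used.

\emph{The convergence is strong.} The right side of (\ref{gn}) is $O(\jv w^{-1})$, so $g^n$ satisfies (\ref{avg}). In $L^1$ we have
\[
\nu[M_\Sigma]g_i^n=Q^+(g_i^n,M_\Sigma)+Q^+(M_i,g_\Sigma^n)-\nu[g_\Sigma^n]M_i-\e_n^{-1}Q(f_i^n,f_\Sigma^n)+o(1).
\]
The right side tends to zero by Lemma \ref{compact} and (\ref{nodiss}). Thus $\|h^n\|_{L^1}=o(\e_n)$. Lemma \ref{damp} now gives $\|h^n(T)\|\le(\frac12+o(1))\e_n$, which contradicts (\ref{contra}).
\end{proof}

\section{Nonlinear Stability and Instability.}

From now on we write $u_n=\|f(nT)-G[f(nT)]\|$ and $H_n=H(f(nT))$. As long as $f(nT)$ stays within $\delta_0$ of $\M$, Theorem \ref{key} gives
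\begin{equation}\label{step}
u_{n+1}^2\le\tfrac12u_n^2+C_*(H_n-H_{n+1}),\qquad\sup_{nT\le t\le(n+1)T}\|f(t)-f(nT)\|\le C_*u_n,
\end{equation}
and by summation
\begin{equation}\label{sum}
u_{n+1}^2\le u_0^2+C_*(H_0-H_{n+1}).
\end{equation}
In this section $\M$ is the set of translates of an equilibrium $M$. Lemma \ref{entropy} holds uniformly near $\M$, by translation invariance.

\begin{lemma}\label{trap}
Let $M$ be any equilibrium, $p$ the exponent of Lemma \ref{entropy}, and $\delta_1>0$. There are $\delta,C,c>0$ with the following property. Let $f$ be a solution with the invariants of $M$ and $\|f(0)-M\|\le\delta$. Assume that $H(f(t))\ge H(M)$ whenever $\|f(t)-M\|\le\delta_1$. Then $f$ is global, $\sup_t\|f(t)-M\|\le C\|f(0)-M\|^{p-1}$, and there is an equilibrium $M_\infty$ with $H(M_\infty)=H(M)$ such that
\[
\|f(t)-M_\infty\|\le
\begin{cases}
C(1+t)^{-(p-1)/(2-p)},&p<2,\\
Ce^{-ct}\|f(0)-M\|,&p=2 .
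\end{cases}
\]
\end{lemma}

\begin{proof}
Choose $\delta_2\le\delta_0$ so small that, when $\|f(nT)-M\|\le\delta_2$, both $f(nT)$ and $f((n+1)T)$ lie within $\delta_1$ of $M$, and Lemma \ref{entropy} applies. Set
\begin{equation}\label{Y}
Y_n=H_n-H(M)+u_n^2/C_* .
\end{equation}
For such $n$, (\ref{step}) and (\ref{ent}) give
\begin{equation}\label{Ystep}
0\le Y_{n+1}\le Y_n-\frac{u_n^2}{2C_*},\qquad Y_n\le Cu_n^p .
\end{equation}
Let $\lambda=1-1/p$. By concavity,
\[
Y_n^\lambda-Y_{n+1}^\lambda\ge\lambda Y_n^{-1/p}(Y_n-Y_{n+1})\ge cu_n
\]
(if $Y_n=0$, then $u_n=0$ and the resulting inequality is trivial). Summing, and using (\ref{step}), we see that the total displacement of $f$ is at most $CY_0^\lambda\le C\|f(0)-M\|^{p-1}$. For small $\delta$, it follows by induction that $\|f(nT)-M\|\le\delta_2$ for all $n$.

Therefore $\sum u_n<\infty$, and $f(t)$ converges to a state $M_\infty=G[M_\infty]$. By (\ref{ent}), $H(M_\infty)=H(M)$. For $t\ge nT$ we have $\|f(t)-M_\infty\|\le CY_n^\lambda$. Finally (\ref{Ystep}) gives $Y_{n+1}\le Y_n-cY_n^{2/p}$. So $Y_n\le C(1+n)^{-p/(2-p)}$ if $p<2$, and $Y_n\le(1-c)^nY_0$ if $p=2$.
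\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Thermodynamic stability provides the hypothesis of Lemma \ref{trap}. If $M$ is non degenerate and $a>\beta/4$, then $p=2$, and the nearby equilibria with the same invariants are translates of $M$, as shown after (\ref{loj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{instab}]
Let $\mathsf d(f)=\inf_y\|\rho-\bar\rho(\cdot+y)\|_{L^1}$. If $f$ has the invariants of $M$ and $\mathsf d(f)$ is small, then
\begin{equation}\label{weak}
H(f)\ge H(M)-C\mathsf d(f),\qquad\dist(G[f],\M)\le C\mathsf d(f).
\end{equation}
The first bound follows from (\ref{split}), (\ref{F}) and the convexity of $s\log s$. The second holds because $\Phi$ and $\beta(\rho)$ are Lipschitz functions of $\rho\in L^1$.

Let $\delta_2\le\delta_0$ be such that Lemma \ref{entropy} holds within $\delta_2$ of $\M$. Suppose that $\dist(f(kT),\M)\le\delta_2$ for $k\le n$, and that $\mathsf d(f((n+1)T))<\eta$. By (\ref{sum}) and (\ref{weak}), $u_{n+1}^2\le C\delta^2+C\eta$. So
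\[
\dist(f((n+1)T),\M)\le C(\delta+\sqrt\eta)\le\delta_2,
\]
if $\delta$ and $\eta$ are small. Thus the solution exists and stays bounded up to the first $n$ with $\mathsf d(f(nT))\ge\eta$.

Suppose that there is no such $n$. Then $H_n$ is bounded below, so $H_n-H_{n+1}\to0$, and $u_n\to0$ by (\ref{step}). By (\ref{ent}), $H_n\to H(M)$. This contradicts $H_n\le H_0<H(M)$, and proves (\ref{escape}).

Now let $r\in\mathcal X$ satisfy $\langle r,Ar\rangle<0$, and take $f(0)=\rho\mu_{\beta(\rho)}$ with $\rho=\bar\rho+\e r$. Then $\|f(0)-M\|+u_0\le C\e$ and $H(M)-H_0\ge c\e^2$. For a fixed small $\zeta\le1/C_*$, put
\[
Z_n=H(M)-H_n-\zeta u_n^2,\qquad\ell_n=\e+\sum_{k<n}u_k,
\]
so that $Z_0\ge c\e^2/2$. As long as $\ell_n\le\ell_*$, a small constant, we have $\|f(nT)-M\|\le C\ell_n$. By (\ref{step}), (\ref{split}), Lemma \ref{LS} and (\ref{ent}),
\[
Z_{n+1}\ge Z_n+\tfrac\zeta2u_n^2,\qquad Z_n\le\F(\bar\rho)-\F(\rho(nT))\le C(u_n^2+\ell_n^3).
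\]
We show by induction that $Z_n\ge c_0\ell_n^2$ for a small $c_0>0$. Take $\ell_*\le c_0/2C$. The inductive hypothesis then gives $u_n^2\ge c_0\ell_n^2/2C$, and so, if $c_0$ is small,
\[
c_0(\ell_{n+1}^2-\ell_n^2)=c_0(2\ell_nu_n+u_n^2)\le(2\sqrt{2Cc_0}+c_0)u_n^2\le\tfrac\zeta2u_n^2 .
\]
This closes the induction. It also shows that $\ell_{n+1}\ge(1+c)\ell_n$. Hence $\ell_n$ exceeds $\ell_*$ for some $n\le C|\log\e|$, and for the first such $n$ we have $H(M)-H_n\ge c_0\ell_*^2$. By (\ref{weak}), $\mathsf d(f(nT))\ge\eta$, after decreasing $\eta$ if necessary.
\end{proof}

\section{Convergence for Large Data.}

\begin{lemma}\label{omega}
Let $f$ be a global solution, with $\|f(t_n)\|\le K$ for some $t_n\to\infty$. Then there are an equilibrium $M$ and times $s_n\to\infty$ such that $\|f(s_n)\|\le K'$ and $f(s_n)\to M$ in $L^1$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the functions $f^n=f(t_n+\cdot)$ are bounded by $K'$ on $[0,\tau]$. They satisfy (\ref{avg}). Let $f^\infty$ be a weak limit; the fields converge uniformly along a subsequence. By (\ref{split}) and (\ref{F}), $H(f(t))$ is bounded below. So Lemma \ref{Hthm} shows that $R_{ij}^n$ and $Q(f_i^n,f_\Sigma^n)$ tend to zero in $L^1$.

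By Lemma \ref{compact}, $\nu[f_\Sigma^\infty]f_i^n$ converges in $L^1_{\rm loc}$. Thus $f^n$ converges in measure where $\nu[f_\Sigma^\infty]>0$. Elsewhere $f^\infty=0$, and there non negative functions which converge weakly converge in $L^1$. Hence $f^n\to f^\infty$ in $L^1$. The limit has the invariants of $f$, satisfies $R_{ij}=0$, and is constant along its characteristics. In particular, for a.e.\ $(t,x)$, each $f_i^\infty(t,x,\cdot)$ is zero or a Maxwellian.

We next exclude vacuum. Fix $s\in(0,\tau/2)$ at which this alternative holds for a.e.\ $x$. Since $m_i>0$, there are sets $E_i\subset\Omega$ of positive measure such that $|\log f_i^\infty(s,y,v)|\le C\jv^2$ for $y\in E_i$. Let $t\in I=(s+\tau_1,s+2\tau_1)$, with $\tau_1$ small. As a function of the first $d$ components of $v$, $X(s;t,x,v)$ has Jacobian matrix $(s-t)(\mathrm{Id}+O(\tau_1^2))$. It is thus a diffeomorphism of $\R^d$, and it maps a ball independent of $(t,x)$ over a whole period cell. Consequently, for a.e.\ $(t,x)\in I\times\Omega$, we have $|\log f_i^\infty(t,x,v)|\le C$ for all $v$ in a subset of a fixed ball of $\R^3$, whose measure is at least a fixed $c>0$.

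So $f_i^\infty(t,x,\cdot)$ is a Maxwellian. Moreover, the coefficients of the polynomial $\log f^\infty_i$ are bounded on $I\times\Omega$. Indeed, polynomials of degree at most two with unit norm form a compact family, so the part of the ball where one of them has modulus less than $\delta$ has measure tending to zero with $\delta$, uniformly.

Now $\psi_i=\log f_i^\infty$ satisfies (\ref{inv}) and $\T_i\psi_i=0$. By Lemma \ref{rigid}, $b$ and $c=-\beta/2$ are constant and $\alpha_i=-\beta\Phi_i+k_i(t)$. As the momentum vanishes, $b=0$. So $f^\infty(t)$ is an equilibrium for a.e.\ $t\in I$. Choose such a $t$ at which a subsequence of $f^n(t)$ converges in $L^1$, and let $s_n=t_n+t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Suppose that the first alternative fails. By Lemma \ref{local}, $T_*=\infty$, and Lemma \ref{omega} applies. The equilibrium $M$ has the invariants of $f$, and $\|M\|\le K'$. By dominated convergence $H(f(s_n))\to H(M)$, so $H(f(t))\ge H(M)$ for all $t$. By Lemma \ref{large}, $\|f(s_n+T')-M\|\le\delta$ for large $n$, where $\delta$ is the constant of Lemma \ref{trap}. From such a time on, Lemma \ref{trap} gives convergence, at least at an algebraic rate. The limit is $M$, since $f(s_n)\to M$ in $L^1$.
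\end{proof}

\begin{proof}[Proof of Theorem \ref{basin}]
By Lemma \ref{large} and Theorem \ref{conv}, it suffices to prove that $\M$ is Lyapunov stable in the norm $\|\cdot\|$, with no restriction on the invariants. Let $H_\M$ be the value of $H$ on $\M$, and let $\eta$ be small. By (\ref{step}) it is enough to control the times $nT$. Suppose that $\dist(f^j(0),\M)\to0$, and that for each $j$ there is a first $n_j$ with $\dist(f^j(n_jT),\M)>\eta$. By (\ref{step}), this distance is at most $C\eta$.

Let $\rho$ be the densities of $f^j(n_jT)$. Multiply them by constants $1+o(1)$ to get densities $\rho'$ with the masses of $\M$, and define $\beta(\rho')$ with the energy of $\M$. The state $\rho'\mu_{\beta(\rho')}$ has the invariants of $\M$ and lies within $C\eta+o(1)$ of it. So (\ref{split}) gives
\[
H(f^j(n_jT))\ge H(\rho'\mu_{\beta(\rho')})-o(1)\ge H_\M-o(1).
\]
Since $H(f^j(0))\to H_\M$, (\ref{sum}) shows that $\max_{n\le n_j}u_n^j\to0$. By (\ref{step}), $\dist(f^j(n_jT),\M)\to\eta$. The functions $G[f^j(n_jT)]$ form a relatively compact sequence, since their densities are bounded in $C^1$. Therefore a subsequence of $f^j(n_jT)$ converges to a state $M'$ with the invariants of $\M$, with $\dist(M',\M)=\eta$ and $H(M')\le H_\M$. This contradicts the definition of $\M$.

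For the last assertion, minimize $\F$ over densities with the given masses and $W(\rho)<e$. As $W$ is bounded, $\beta(\rho)$ is bounded below. Along a minimizing sequence, $\int\rho_i\log\rho_i$ and $\beta(\rho)$ are then bounded above. So the sequence is weakly compact in $L^1$. Since $W$ is weakly continuous and the first term of $\F$ is weakly lower semicontinuous, a minimizer $\rho$ exists. With $\gamma$ as in (\ref{G}), convexity gives
\[
\F((1-s)\rho+s\gamma)-\F(\rho)\le-s\sum_i\int\rho_i\log(\rho_i/\gamma_i)\,dx+O(s^2).
\]
Hence $\rho=\gamma$, and the minimizers are equilibria. Their inverse temperatures lie in a compact subset of $(0,\infty)$, and their densities are bounded in every $C^k$. So they form a compact set. By (\ref{split}), $H$ is strictly larger at all other states with the same invariants.
\end{proof}

\section{The Transition in the Binary Mixture.}

The transform $\hat U$ is real and radial. It is strictly decreasing in $|k|$ near $0$, satisfies $|\hat U(k)|<1$ for $k\ne0$, and vanishes at infinity. Therefore, for large $L$ and $k\in(2\pi/L)\mathbb Z^d$,
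\begin{equation}\label{Uhat}
|\hat U(k)|<1/\beta_L\ \text{ if }|k|>2\pi/L,\qquad\hat U(k)\ge3/4\ \text{ if }|k|\le4\pi/L .
\end{equation}
Write $r=(\sigma+\chi,\sigma-\chi)\in\mathcal X$. At the mixed phase, $\bar\rho=(1,1)$, the energy changes by
\[
\omega:=W(\bar\rho+r)-W(\bar\rho)=\langle\sigma,U*\sigma\rangle-\langle\chi,U*\chi\rangle .
\]
With $\phi(s)=(1+s)\log(1+s)-s$, formula (\ref{F}) becomes
\begin{equation}\label{landau}
\F(\bar\rho+r)-\F(\bar\rho)=\int\{\phi(\sigma+\chi)+\phi(\sigma-\chi)\}\,dx-3L^d\log\Big(1-\frac{\beta\omega}{3L^d}\Big).
\end{equation}
In particular,
\[
\tfrac12\langle r,Ar\rangle=\langle\sigma,(1+\beta U*)\sigma\rangle+\langle\chi,(1-\beta U*)\chi\rangle .
\]

\begin{proof}[Proof of Theorem \ref{trans}]
By (\ref{Uhat}), $A$ is positive definite if $\beta<\beta_L$, and has a negative direction if $\beta>\beta_L$. The only homogeneous equilibrium with the given invariants is $M_\beta$. So (1) and (3) follow from Theorems \ref{stab} and \ref{instab}.

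\emph{Stability at $\beta=\beta_L$.} Now $A\ge0$, and $\Null A$ consists of the $z=(\chi_0,-\chi_0)$ for which $\chi_0$ has only frequencies $|k|=2\pi/L$. On the graph $r=z+y(z)$, both $\sigma$ and $\chi-\chi_0$ are $O(|z|^2)$. The last term of (\ref{landau}) is at least $\beta\omega$, and equals $\beta\omega+O(|z|^4)$. Also
\[
\phi(\sigma+\chi)+\phi(\sigma-\chi)=\sigma^2+\chi^2-\sigma\chi_0^2+\tfrac16\chi_0^4+O(|z|^5).
\]
Hence $\varphi(z)-\varphi(0)=O(|z|^4)$, and
\[
\varphi(z)-\varphi(0)\ge\langle\sigma,(1+\beta U*)\sigma\rangle-\langle\sigma,\chi_0^2\rangle+\frac16\int\chi_0^4\,dx-C|z|^5 .
\]
The function $\chi_0^2$ has only frequencies $|k|\le4\pi/L$, where $1+\beta\hat U\ge7/4$. Completing the square in each Fourier mode of $\sigma$, we get
\[
\varphi(z)-\varphi(0)\ge\Big(\frac16-\frac17\Big)\int\chi_0^4\,dx-C|z|^5\ge c|z|^4 .
\]
By Lemma \ref{LS} and (\ref{split}), $M_\beta$ is a strict local minimizer of $H$. The Taylor series of $\varphi-\varphi(0)$ starts with a positive quartic form, so Euler's identity gives $c|z|^3\le|\nabla\varphi|\le C|z|^3$. Thus $p=p_0=4/3$. Lemma \ref{trap} gives the rate $(1+t)^{-1/2}$, and the limit is $M_\beta$ by strict minimality.

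\emph{Sharpness.} Take $f(0)=\rho\mu_{\beta(\rho)}$ with $\rho=\bar\rho+z_0+y(z_0)$ and $z_0\ne0$ small. Then $\nabla\F(\rho)=O(|z_0|^3)$. Since $\rho_i$ and $\gamma_i$ have the same mass, (\ref{grad}) gives $u_0\le C|z_0|^3$. Let $z_n=\mathcal P(\rho(nT)-\bar\rho)$. By stability, $z_n$ and $u_n$ remain small, and $|z_{n+1}-z_n|\le Cu_n$ by (\ref{step}). With $Y_n$ as in (\ref{Y}), put
\[
Z_n=Y_n-\{\varphi(z_n)-\varphi(0)\}=H_n-\varphi(z_n)+u_n^2/C_* .
\]
By Lemmas \ref{LS} and \ref{entropy}, $u_n^2/C_*\le Z_n\le Cu_n^2$. By (\ref{Ystep}) and Young's inequality,
\[
Z_{n+1}\le Z_n-\frac{u_n^2}{2C_*}+C(|z_n|+u_n)^3u_n\le(1-c)Z_n+C|z_n|^6 .
\]
Fix $B\ge2C/c$, independent of $z_0$, with $Z_0\le B|z_0|^6$. If $Z_n\le B|z_n|^6$, then $u_n\le C_B|z_n|^3$ and $|z_{n+1}|\ge|z_n|(1-C_B|z_n|^2)$. As $z_n$ is small,
\[
Z_{n+1}\le(1-c/2)B|z_n|^6\le B|z_{n+1}|^6 .
\]
So these bounds hold for all $n$, and $|z_{n+1}|^{-2}\le|z_n|^{-2}+C$. By (\ref{step}), for $nT\le t\le(n+1)T$,
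\[
\|f(t)-M_\beta\|\ge c|z_n|-C|z_n|^3\ge c'(|z_0|^{-2}+n)^{-1/2}.
\]
This proves (2).

\emph{Beyond the critical point.} We have shown that $\{M_{\beta_L}\}$ is an isolated minimizing set. By Theorem \ref{basin}, all solutions starting in a fixed neighborhood of $M_{\beta_L}$ are global and converge, whatever their invariants. For small $\delta$, this neighborhood contains the data in (4). If $H(f(0))<H(M_\beta)$, the limit has the invariants of $M_\beta$ and a smaller value of $H$. It is therefore non homogeneous.
\end{proof}

\end{document}
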